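# A Proof of Slow Transport in Quantum Spin Chains With Dilute Random and Binary Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of short XXZ chains suggest that transport stays slower than diffusion when the disorder is diluted by homogeneous regions, even if the field takes only two values. Here I prove bounds of this kind at infinite temperature, uniformly in the system size. For dilute random disorder of strength $d$ and any concentration $p>0$, operators spread over a distance at most of order $t^\alpha$ at all times, with $\alpha\propto\log(2/p)/\log d$ at large $d$. For binary disorder, to which existing localisation proofs do not apply, the same bound holds with any prescribed $\alpha>0$ up to times $\exp(c\,d\log d)$. Spin transfer, the autocorrelation function and the entanglement entropy obey corresponding bounds. In the binary chain, the bottlenecks are built from the homogeneous regions themselves.

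## I. Introduction

Whether disorder can prevent an isolated interacting system from thermalising remains a central question in many-body physics [1]. In one dimension a weaker effect is expected to be more robust than localisation: rare insulating regions act as bottlenecks and make transport sub-diffusive [2].

Thomson [3] introduced two models which test this picture by controlling the density of homogeneous regions. In one, a fraction $p$ of the sites carry a continuous random field. In the other, the field is binary. Exact diagonalisation of short chains showed slow dynamics over much of both phase diagrams, but could not determine what survives in large systems. Binary disorder has also been studied numerically in Ref. [4].

Rigorous results have since advanced considerably. Many-body localisation has been derived from an assumption on level statistics [5–7]. It has been proved without that assumption for a heavy-tailed distribution of weak bonds [6], and in fixed energy intervals at the bottom of the spectrum [8]. Slow propagation is also known for sparse interactions [9], weak links or heavy-tailed fields [10], and non-resonant potentials [11]. Strong isolated impurities are known to reduce the prefactor of the Lieb–Robinson bound [12].

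Closest to the present work, De Roeck, Giacomin, Huveneers and Prośniak [13] proved that the heat conductivity vanishes when every site carries a strong, uniformly distributed field (see also Ref. [14]). None of these results establishes sub-diffusion in the models of Ref. [3]. The binary case is the more serious gap. Among any three sites, two have exactly the same field, and there is no continuous random variable with which to detune resonances.

In this work I obtain two results.

- **Dilute random disorder.** Transport is slower than diffusion at all times, for every $p>0$, once $d$ exceeds a fixed power of $2/p$. The difficult input is the rare-region theorem of Ref. [13].
- **Binary disorder.** This is the main result. For every $0<p<1$ and every $\alpha>0$, strong disorder confines the dynamics to a distance of order $t^\alpha$ until a time super-exponential in $d$. No localisation theorem or assumption on level statistics is used.

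The binary result rests on bottlenecks which depend on the state as well as on the sample. State-dependent obstructions appear in asymptotic localisation [15] and Hilbert space fragmentation [16], and the normal form used here is of the type known from prethermalisation [17], which gives lifetimes up to exponential in $d$. The extra logarithm comes from the slow growth of nested commutators in one dimension, familiar from operator growth and linear response [18]. I carry this improvement through the full nonlinear normal form.

## II. Model

Consider an open chain of $L$ spins-$1/2$,

$$H=\sum_{i=1}^{L}h_iS^z_i+\sum_{i=1}^{L-1}b_i,\qquad b_i=S^x_iS^x_{i+1}+S^y_iS^y_{i+1}+\Delta S^z_iS^z_{i+1}.\tag{1}$$

The anisotropy $\Delta$ is arbitrary; Ref. [3] uses $\Delta=1$. I write $J=(2+|\Delta|)/4$, so that $\|b_i\|\le J$. The fields are independent and follow one of two laws.

- *Dilute random disorder:* $h_i$ is uniform on $[-d,d]$ with probability $p$, and equals $1$ otherwise.
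- *Dilute binary disorder:* $h_i=d$ with probability $p$, and $h_i=W_0$ otherwise. The height of a step in the potential is $g=d-W_0$.

The letter $C$ denotes constants which depend only on $\Delta$ and may change from line to line. Logarithms are natural.

## III. Methods

### A. Observables

Let $\tau$ be the normalised trace over the full Hilbert space, $\mathbb E$ the disorder average, and $A(t)=e^{iHt}Ae^{-iHt}$. Besides the operator norm $\|A\|$, I use

$$\|A\|_2^2=\tau(A^\dagger A),\qquad \|A\|_{\rm av}^2=\mathbb E\|A\|_2^2 .$$

For an operator $Q$ associated with the bond $(i,i+1)$, let $Q^{(r)}$ be its normalised partial trace over all sites outside $[i-r,i+1+r]$. The difference $A(t)-A(t)^{(r)}$ measures operator spreading.

Spin transport is measured by the magnetisation transferred across a bond and by the finite-time Green–Kubo coefficient,

$$\Phi_i(t)=\sum_{j\le i}\big[S^z_j(t)-S^z_j\big],\qquad D(t)=\frac{2}{Lt}\Big\|\sum_i\Phi_i(t)\Big\|_{\rm av}^2 .$$

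The autocorrelation function and its time average are

$$\mathcal C_i(t)=4\tau\big(S^z_i(t)S^z_i\big),\qquad \overline{\mathcal C}_i(t)=\frac1{t^2}\int_0^t\!\!\int_0^t\mathcal C_i(s-s')\,ds\,ds' .$$

Diffusion would give $\|\Phi_i\|_{\rm av}^2\sim t^{1/2}$, $D(t)\to D>0$ and $\overline{\mathcal C}_i\sim t^{-1/2}$.

Finally, $\mathcal S_i(t)$ is the von Neumann entropy of the sites $j\le i$ after a quench from a product state $\psi$.

### B. Barriers

Both models will be treated using one notion of bottleneck, which needs to block the chain in only part of the Hilbert space.

**Definition.** An interval $I$ is an *$(\eta,w)$-barrier* if there are a unitary $U$ supported on $I$, a non-empty subinterval $K\subset I$ (the core), and a set $\Sigma$ of at least $w2^{|K|}$ configurations of the $S^z$ on $K$, such that

$$U^\dagger HU=H_{\rm l}+H_{\rm r}+E,\qquad \|E\|\le\eta .$$

Here $H_{\rm l}$ acts on $K$ and the sites to its left, and $H_{\rm r}$ acts on $K$ and the sites to its right. Both are Hermitian and commute with $P_\sigma=|\sigma\rangle\langle\sigma|_K$ for every $\sigma\in\Sigma$.

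The chain has *barriers of type $(\ell,\eta,q)$* if every interval of $\ell$ sites is an $(\eta,w)$-barrier on an event which depends only on its own fields and has probability at least $q/w$.

Thus $q$ combines the probability of the sample with the weight of the blocking states.

**Lemma 1.** Suppose the chain has barriers of type $(\ell,\eta,q)$. If $A$ acts on one bond and $\|A\|\le1$, then

$$\|A(s)-A(s)^{(r)}\|_{\rm av}\le 8\eta|s|+4e^{-q\lfloor r/\ell\rfloor/2}.$$

*Proof.* Let the bond be $(i,i+1)$. First trace out only the sites beyond $i+1+r$, assuming there are any. This partial trace is a Haar average over conjugations by unitaries $O$ on those sites. The error in $\|\cdot\|_2$ is therefore at most $\sup_O\|\Gamma\|_2$, where $\Gamma=[A(s),O]$.

Place $\lfloor r/\ell\rfloor$ disjoint cells of length $\ell$ between $A$ and $O$. Consider a cell which is a barrier, and put $P=U\sum_{\sigma\in\Sigma}P_\sigma U^\dagger$. Both $U$ and $P_\sigma$ commute with $A$ and $O$.

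Since $P_\sigma$ has rank one on the core, $H_{\rm l}+H_{\rm r}$ acts on its range as the sum of two operators on opposite sides of the core. Under this evolution, $A$ continues to commute with $O$ on that range. Restoring $E$ changes the evolved $A$ by at most $2\eta|s|$, by Duhamel's formula. Hence

$$\|\Gamma P\|\le4\eta|s| .$$

Let $P_1,\dots,P_n$ be these projectors, from left to right, for the cells in which the barrier event occurs. They have disjoint supports, so

$$\Pi_j=P_j\prod_{m<j}(1-P_m)\quad(1\le j\le n),\qquad \Pi_0=\prod_{m\le n}(1-P_m)\tag{2}$$

are orthogonal projectors summing to the identity. Moreover $\tau(\Pi_0)\le(1-w)^n$. Independence of the cells gives

$$\mathbb E\,(1-w)^n\le(1-q)^{\lfloor r/\ell\rfloor}\le e^{-q\lfloor r/\ell\rfloor}.\tag{3}$$

Using $\Pi_j=P_j\Pi_j$ for $j\ge1$ and $\|\Gamma\|\le2$,

$$\|\Gamma\|_2^2=\sum_{j=0}^n\|\Gamma\Pi_j\|_2^2\le16\eta^2s^2\sum_{j\ge1}\tau(\Pi_j)+4\tau(\Pi_0)\le16\eta^2s^2+4(1-w)^n .$$

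Averaging and taking the square root gives half of the stated bound. The left side contributes the other half, since partial traces contract $\|\cdot\|_2$. ∎

This light cone controls the other observables.

**Proposition 2.** Let $t\ge50$, and suppose the chain has barriers of type $(\ell,\eta,q)$ with $\eta\le t^{-3}$. Set

$$X=\ell\,\lceil 4q^{-1}\log t\rceil .\tag{4}$$

Then for all $L$, all $i$, all $|s|\le t$, and all $A$ as in Lemma 1,

$$\|A(s)-A(s)^{(X)}\|_{\rm av}\le12/t^2,\tag{5a}$$

$$\|\Phi_i(s)\|_{\rm av}^2\le CX,\tag{5b}$$

$$\Big\|\sum_i\Phi_i(s)\Big\|_{\rm av}^2\le CLX^2,\quad\text{so that}\quad D(t)\le CX^2/t,\tag{5c}$$

$$\mathbb E\,\overline{\mathcal C}_i(t)\ge 1/(8X+12),\tag{5d}$$

$$\mathbb E\,\mathcal S_i(t)\le CX.\tag{5e}$$

In (5e), the average includes a uniformly random choice of $\psi$ among the $S^z$ basis states. If $w=1$, then (5e) holds for every product state.

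The proof is given in Appendix A. If $X\lesssim t^\alpha$ with $\alpha<1/2$, each of (5b), (5c) and (5d) is incompatible with diffusive scaling. It remains to construct the barriers.

## IV. Results

### A. Dilute Random Disorder

**Theorem 1.** There are constants $d_0$ and $C_1$, depending only on $\Delta$, with the following property. For dilute random disorder with $0<p\le1$ and $d\ge d_0$, the bounds (5) hold for all $t\ge50$ with

$$X\le\frac{10}{\alpha}\Big(\frac2p\Big)^{C_1}t^\alpha,\qquad \alpha=C_1\frac{\log(2/p)}{\log d}.$$

The entropy bound holds for every product state, including the Néel state. In particular, $D(t)\to0$ uniformly in $L$ if in addition $d>(2/p)^{2C_1}$.

I use the following special case of Theorem 1 of Ref. [13].

> There are $\gamma_0,c,c'>0$ such that the following holds for $\gamma<\gamma_0$ and every $\ell$. Consider $\sum_{x=1}^{\ell}\theta_x\sigma^z_x+(\gamma/2)^2\sum_{x=1}^{\ell-1}W_x$, where the $\theta_x$ are independent and uniform on $[0,1]$, and each $W_x$ is a fixed Hermitian operator on $\{x,x+1\}$ of norm at most one. With probability at least $e^{-\gamma^{c'}\ell}$, this Hamiltonian is diagonalised in the $\sigma^z$ basis by a unitary $U$ with the following property. For every $O$ supported on an interval, $U^\dagger OU=\sum_{n\ge0}O_n$, where $O_n$ is supported within distance $n$ of that interval and $\|O_n\|\le\gamma^{cn}\|O\|$.

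*Proof of Theorem 1.* Take an interval $I$ of $\ell=4m+4$ sites, with the middle $2m+2$ sites as its core $K$. Let $H_I$ be the sum of the terms of $H$ supported in $I$.

With probability $(p/2)^\ell$, every site of $I$ carries a random field lying in $[0,d]$. Conditionally on this, $(2/d)H_I$ has the quoted form with $\theta_x=h_x/d$, $W_x=b_x/J$ and $\gamma=(8J/d)^{1/2}$. Choose $d_0>1$ so large that $\gamma<\min(\gamma_0,1)$ and $\zeta:=\gamma^c\le\frac12d^{-c/3}$. The unitary $U$ then exists with total probability at least $(p/2e)^\ell$.

For $O$ supported on an interval in $I$, let $T(O)$ be the partial trace of $U^\dagger OU$ onto the $m$-neighbourhood of that interval. Then

$$\|U^\dagger OU-T(O)\|\le2\sum_{n>m}\zeta^n\|O\|\le2\zeta^m\|O\| .$$

There are three kinds of term in $U^\dagger HU$.

1. Terms supported outside $I$ are unchanged. Assign each to its own side.
2. Each bond joining $I$ to the outside has the form $\sum_ac_a\sigma^a\otimes\sigma^a$ with $\sum_a|c_a|=J$. Apply $T$ to the factor inside $I$. The result does not touch $K$, and is assigned to its own side.
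3. Since $U^\dagger H_IU$ is diagonal, it is the sum of the diagonal parts of $U^\dagger OU$ over the terms $O$ of $H_I$. Replace each by the diagonal part of $T(O)$. Taking the diagonal part increases neither norm nor support. The result covers at most $2m+2$ consecutive sites, so it cannot extend beyond $K$ on both sides, and can be assigned to $H_{\rm l}$ or $H_{\rm r}$.

All the resulting terms are Hermitian and commute with every $P_\sigma$. Thus $I$ is a barrier with $w=1$ and $q=(p/2e)^\ell$. After increasing $d_0$ if necessary,

$$\eta\le2\zeta^m\big[\ell d/2+(\ell+1)J\big]\le d^{\,2-cm/3}.$$

Choose $m=\lceil(3/c)(2+3\log t/\log d)\rceil$. Then $\eta\le t^{-3}$, and $\ell\le C_2(1+\log t/\log d)$ for a constant $C_2$. Since $\ell/q\le(4e/p)^\ell\le(2/p)^{4\ell}$, Eq. (4) gives

$$X\le5\,(2/p)^{4C_2}\,t^{\,4C_2\log(2/p)/\log d}\,\log t .$$

Set $C_1=8C_2$ and use $\log t\le(2/\alpha)t^{\alpha/2}$. ∎

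### B. Dilute Binary Disorder

I now turn to the binary chain, where no rare-region theorem is available.

**Theorem 2.** There is a constant $y_0$, depending only on $\Delta$, with the following property. For binary disorder with $0<p<1$, choose any $0<\alpha\le1$ and put

$$\mu=\frac{2}{p(1-p)},\qquad y=\frac{|g|}{120J}\,\mu^{-7/\alpha}.$$

If $y\ge y_0$, the bounds (5) hold with

$$X\le C\mu^4\alpha^{-1}\,t^\alpha\qquad\text{for all }\ 50\le t\le t_*:=y^{\,y}.$$

For all $t\ge t_*$ and all $L$, one has $D(t)/t\le C\mu^8\alpha^{-2}\,t_*^{2\alpha-2}$.

At fixed $p$ and $\alpha$, the prefactor is independent of $d$, and $\log t_*$ grows in proportion to $d\log d$. The last statement bounds the spin Drude weight by $\exp(-c\,d\log d)$. One may also let $\alpha$ shrink with $d$. The choice $\alpha=14\log\mu/\log|g|$ gives an exponent of the same form as in Theorem 1, valid up to times $\exp(c\sqrt d\log d)$.

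The barrier is the field pattern

$$\underbrace{W_0\cdots W_0}_{k}\ \underbrace{d\ \cdots\cdots\ d}_{2k}\ \underbrace{W_0\cdots W_0}_{k}.\tag{6}$$

Moving a spin across either step changes the field energy by $\pm g$. The outer runs contain no site with which the central run can exchange spin resonantly, so the central magnetisation is nearly conserved. In a generic state this is not enough, because the central run has internal dynamics and couples to its neighbours through $\Delta$. If the central run is fully polarised, however, conservation of its magnetisation leaves it only one state, and it cuts the chain.

To make this precise, consider a single step. Put $\Lambda_s=\{-s+1,\dots,s\}$, and on $\Lambda_k$ let

$$H_{\rm step}=W_0M+gN+B+V,\qquad M=\sum_{i\in\Lambda_k}S^z_i,\qquad N=\sum_{i=1}^kS^z_i .$$

Here $V=b_0$ is the bond across the step. The sum $B$ of the other bonds in $\Lambda_k$ commutes with $N$. Define $\lambda_k=k/\log(ek)$, which increases for real $k\ge1$ and satisfies $1\le\lambda_k\le k$.

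**Lemma 3.** Let $k\ge2$ and $60J\lambda_k\le|g|$. There is a unitary $U$ supported on $\Lambda_{k-1}$ such that $U^\dagger H_{\rm step}U=H_{\rm eff}+E$, where $H_{\rm eff}$ is Hermitian, is supported on $\Lambda_k$ and commutes with $N$, and

$$\|E\|\le\frac{|g|}5\Big(\frac{60J\lambda_k}{|g|}\Big)^k .$$

*Proof.* The idea is to expand in $\varepsilon=1/g$, using norms in which commutation with $B$ costs only a constant at each order.

*Step 1: norms.* Let $\mathcal A_s$ be the algebra of operators on $\Lambda_s$ which commute with $M$. For $1\le n\le k$ and $A\in\mathcal A_n$, define

$$|A|_n=\inf\Big\{\sum_{s=1}^ns^{\,s-n}\|A_s\|\ :\ A=\sum_{s=1}^nA_s,\ A_s\in\mathcal A_s\Big\}.$$

Whenever all indices are at most $k$,

$$|AA'|_{n+m}\le|A|_n|A'|_m,\qquad |[B,A]|_{n+1}\le8J|A|_n,\qquad \|A\|\le\lambda_k^n|A|_n .\tag{7}$$

For the first inequality, a product of components with $s\ge s'$ lies in $\mathcal A_s$, and $s^{s-n-m}\le s^{s-n}(s')^{s'-m}$. The case $s<s'$ is symmetric.

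For the second, split $[B,A_s]$ into two parts. The fewer than $2s$ bonds inside $\Lambda_s$ give an element of $\mathcal A_s$ of norm at most $4Js\|A_s\|$, which receives the weight $s^{s-n-1}$. The two bonds leaving $\Lambda_s$ give an element of $\mathcal A_{s+1}$ of norm at most $4J\|A_s\|$, which receives the weight $(s+1)^{s-n}\le s^{s-n}$. Each part contributes at most $4Js^{s-n}\|A_s\|$.

For the third, put $\beta=\log(en)$ and maximise each factor below over $s>0$:

$$s^{n-s}=\big(s^ne^{-\beta s}\big)\big(e^{\beta s}s^{-s}\big)\le\Big(\frac n{e\beta}\Big)^n\exp(e^{\beta-1})=\lambda_n^n\le\lambda_k^n .$$

*Step 2: the recursion.* Define

$$\mathcal PA=\frac1{2\pi}\int_0^{2\pi}e^{i\theta N}Ae^{-i\theta N}d\theta,\qquad \mathcal IA=\frac i{2\pi}\int_0^{2\pi}(\theta-\pi)\,e^{i\theta N}Ae^{-i\theta N}d\theta .$$

Eigenvalues of $N$ differ by integers, so $[N,\mathcal PA]=0$ and $[N,\mathcal IA]=A-\mathcal PA$. Both maps preserve every $\mathcal A_s$. In the operator norm, and hence in each $|\cdot|_n$, they are bounded by $1$ and $\pi/2$ respectively. The map $\mathcal I$ sends Hermitian operators to anti-Hermitian ones.

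For a polynomial $Y(\varepsilon)=\sum_{n=1}^{k-1}\varepsilon^nY_n$, put $G=\mathcal IY$, so that $[G,N]=\mathcal PY-Y$. Expanding in commutators gives the exact identity

$$e^G(N+\varepsilon B+\varepsilon V)e^{-G}=N+\varepsilon B+\mathcal PY+(F-Y),\tag{8}$$

where

$$F=e^{\mathrm{ad}_G}(\varepsilon V)+\sum_{j\ge1}\frac{\mathrm{ad}_G^{\,j-1}[G,\varepsilon B]}{j!}+\sum_{j\ge2}\frac{\mathrm{ad}_G^{\,j-1}(\mathcal PY-Y)}{j!}.$$

The coefficient of $\varepsilon^n$ in $F$ involves only $Y_1,\dots,Y_{n-1}$. Define $Y_n$ to be this coefficient, successively for $n=1,\dots,k-1$, starting from $Y_1=V$. Each $Y_n$ is Hermitian and lies in $\mathcal A_n$. The entire function $F-Y$ then vanishes to order at least $k$ at $\varepsilon=0$.

*Step 3: the coefficients.* Let $\rho=1/(60J)$, and call $\sum_{n\le k}\rho^n|A_n|_n$ the *size* of a series $\sum_{n\ge1}\varepsilon^nA_n$. If $Y$ has size at most $x$, then by (7):

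- $\mathrm{ad}_G$ multiplies sizes by at most $\pi x$;
- $\varepsilon V$, $[G,\varepsilon B]$ and $\mathcal PY-Y$ have sizes at most $J\rho$, $4\pi J\rho x$ and $2x$, respectively.

Consequently $F$ has size at most

$$f(x)=e^{\pi x}\big(J\rho+4\pi J\rho x+\pi x^2\big).$$

This function is increasing, and $f(1/10)<1.37\times0.07<1/10$. Adding the coefficients $Y_n$ one at a time shows by induction that $Y$ has size at most $1/10$.

*Step 4: the remainder.* On the complex circle $|\varepsilon|=\rho/\lambda_k$, the last inequality in (7) gives $\|\varepsilon^nA\|\le\rho^n|A|_n$ for $n\le k$. The polynomials $Y$, $G$, $\varepsilon V$ and $[G,\varepsilon B]$ have degree at most $k$, so their operator norms on this circle are bounded by their sizes.

Summing the series for $F$ in operator norm gives $\|F\|\le f(1/10)$, and hence $\|F-Y\|\le1/5$ on the circle. The maximum principle applied to $\varepsilon^{-k}(F-Y)$ yields

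$$\|F-Y\|\le\tfrac15\big(|\varepsilon|\lambda_k/\rho\big)^k\qquad\text{for }|\varepsilon|\le\rho/\lambda_k .$$

Now set $\varepsilon=1/g$ and $U=e^{-G}$. This unitary lies in $\mathcal A_{k-1}$, so it commutes with $M$. Multiplying (8) by $g$ and adding $W_0M$ proves the lemma, with $H_{\rm eff}=W_0M+gN+B+g\mathcal PY$. ∎

*Proof of Theorem 2.* Suppose that an interval of $\ell=4k$ sites carries the pattern (6), with $k\ge2$ and $60J\lambda_k\le|g|$. Let $K$ be the central run.

Apply Lemma 3 to the left half of the interval, and its mirror image to the right half. Neither unitary touches the end sites of its own half. Each therefore commutes with every term of $H$ outside its own $H_{\rm step}$, whatever the fields elsewhere in the chain.

Let $H_{\rm l}$ consist of the left $H_{\rm eff}$ and all terms further left. Let $H_{\rm r}$ consist of the middle bond, the right $H_{\rm eff}$ and all terms further right. Both commute with $\sum_{i\in K}S^z_i$, and hence with its spectral projectors. The two extreme projectors are the $P_\sigma$ of the all-up and all-down configurations. The interval is therefore a barrier with $w=2^{1-2k}$.

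The pattern has probability $[p(1-p)]^{2k}$. Adding the errors from the two steps, we may take

$$\ell=4k,\qquad q=\mu^{-2k},\qquad \eta=24J\lambda_k\Big(\frac{60J\lambda_k}{|g|}\Big)^{k-1}.\tag{9}$$

Given $50\le t\le y^y$, choose

$$k=1+\Big\lceil\frac{\alpha\log(24Jt^3)}{7\log\mu}\Big\rceil\ge2 .$$

Since $\log\mu\ge\log8>2$,

$$k\le2+\tfrac1{14}\log(24J)+\tfrac3{14}\,y\log y\le y\log y,$$

provided $y_0\ge4$ is large enough. Hence $\lambda_k\le\lambda_{y\log y}\le y$, which gives $60J\lambda_k/|g|\le\frac12\mu^{-7/\alpha}$. In particular Lemma 3 applies. Using $\lambda_k\le k\le2^{k-1}$ in (9),

$$\eta\le24J\mu^{-7(k-1)/\alpha}\le t^{-3},\qquad q^{-1}\le\mu^4(24Jt^3)^{2\alpha/7}.$$

Proposition 2 now applies. As $k\le C(1+\alpha\log t)$,

$$X\le C\mu^4(1+\alpha\log t)\,t^{6\alpha/7}\log t\le C\mu^4\alpha^{-1}t^\alpha .$$

The last step uses the boundedness of $u(1+u)e^{-u/7}$ for $u=\alpha\log t\ge0$.

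For $t\ge t_*$, the operator $\sum_i\Phi_i(t)$ is a sum of $\lceil t/t_*\rceil\le2t/t_*$ time translates of $\sum_i\Phi_i(s)$, for some $s\le t_*$. Time translation preserves $\|\cdot\|_{\rm av}$. Applying (5c) at time $t_*$ gives $D(t)/t\le CX(t_*)^2/t_*^2$, which is the final claim. ∎

## V. Discussion and Conclusion

At sufficiently strong disorder, slow transport in the models of Ref. [3] survives the thermodynamic limit. With dilute random disorder it persists for all times at any concentration. With binary disorder it persists at least until times $\exp(c\,d\log d)$, with an arbitrarily small exponent. The bounds $\overline{\mathcal C}\gtrsim t^{-\alpha}$ and $D(t)\lesssim t^{2\alpha-1}$ are one-sided versions of the Griffiths scaling $\mathcal C\sim t^{-\alpha}$, $\sigma(\omega)\sim\omega^{1-2\alpha}$ proposed in Ref. [2].

The two mechanisms differ. In the random chain, the bottleneck is a localised region. In the binary chain, it consists of three homogeneous regions, each of which would conduct on its own, and it blocks the chain only when the middle one is polarised.

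Lemma 3 uses only that the bonds are bounded and conserve magnetisation. The integrability of the inclusions, raised as a possible factor in Ref. [3], is therefore not needed for this effect. Nor do the fields outside the pattern matter. Theorem 2 holds for any independent, identically distributed fields whose law has two atoms a distance $|g|$ apart, with $p(1-p)$ replaced by the product of their probabilities.

The results have several limits:

- The constants are not optimised, and the required disorder is far stronger than that simulated in Ref. [3].
- The bounds limit transport from above, so they do not distinguish sub-diffusion from localisation.
- For binary disorder, I have not proved sub-diffusion beyond $t_*$.
- The binary entropy bound concerns a random basis state. It does not cover the Néel state, which contains no polarised runs.

The threshold in Theorem 1 is polynomial in $1/p$. By contrast, a heuristic avalanche estimate [19], with matrix elements reduced by a factor of order $d$ per impurity, suggests that localisation requires $d$ exponential in $1/p$. If that estimate is right, a parametrically wide 'bad metal' regime lies between the two scales. Proving that this regime thermalises, and deciding whether the binary chain eventually diffuses, are natural next steps.

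## Appendix A: From the Light Cone to the Observables

Here I prove Proposition 2.

**Operator spreading.** Equation (5a) is Lemma 1 with $r=X$, since $8\eta t\le8/t^2$ and $e^{-qX/(2\ell)}\le t^{-2}$.

**Spin transfer.** We have $\Phi_i(s)=\int_0^sj_i(u)\,du$, where the current $j_i=\mathrm i[b_i,S^z_i]$ is traceless, acts on one bond and has norm $1/2$. Also $\Phi_0=\Phi_L=0$. By (5a),

$$\|\Phi_i(s)-\Phi_i(s)^{(X)}\|_{\rm av}\le6/t\qquad(|s|\le t).\tag{A1}$$

Let $i'=\min(i+2X+2,L)$. The difference $\Phi_{i'}-\Phi_i$ is the change in magnetisation of at most $2X+2$ sites. The magnetisation of $n$ sites has $\|\cdot\|_2$ equal to $\sqrt n/2$, so $\|\Phi_{i'}-\Phi_i\|_2\le\sqrt{2X+2}$.

The operators $\Phi_i^{(X)}$ and $\Phi_{i'}^{(X)}$ are traceless with disjoint supports, and are therefore orthogonal. Thus $\|\Phi_i^{(X)}\|_2\le\|\Phi_{i'}^{(X)}-\Phi_i^{(X)}\|_2$. Three uses of (A1) give

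$$\|\Phi_i\|_{\rm av}\le\sqrt{2X+2}+18/t,$$

which proves (5b).

**Green–Kubo coefficient.** If each $O_i$ is traceless and supported in $[i-r,i+1+r]$, the same orthogonality gives

$$\Big\|\sum_iO_i\Big\|_{\rm av}^2\le(4r+3)\sum_i\|O_i\|_{\rm av}^2 .\tag{A2}$$

I also use the Lieb–Robinson bound in the following form [20]. For $A$ on one bond with $\|A\|\le1$, one has $\|A(s)-A(s)^{(r)}\|\le Ce^{v|s|-r}$, where $C$ and $v\ge1$ depend on $J$ but not on the fields.

With $R=X+\lceil2vt\rceil$, write

$$\Phi_i=\Phi_i^{(X)}+\big(\Phi_i^{(R)}-\Phi_i^{(X)}\big)+\sum_{r\ge R}\big(\Phi_i^{(r+1)}-\Phi_i^{(r)}\big).$$

Apply (A2) to each piece. Bound the first by (5b), the second by (A1), and the rest by the Lieb–Robinson bound, using that partial traces are contractions. This gives

$$\frac1{\sqrt L}\Big\|\sum_i\Phi_i\Big\|_{\rm av}\le CX+\frac6t\sqrt{4R+3}+Ct\sum_{r\ge R}\sqrt{4r+7}\,e^{vt-r}\le CX,$$

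which proves (5c).

**Autocorrelation.** Let $\bar S=t^{-1}\int_0^tS^z_i(s)\,ds$, so that $\overline{\mathcal C}_i(t)=4\|\bar S\|_2^2$. Put $a=\max(i-X-2,0)$, $b=\min(i+X+1,L)$ and $M'=\sum_{a<j\le b}S^z_j$. Then

$$\tau\big(S^z_i(s)M'\big)=\tfrac14+\tau\big(S^z_i\,[\Phi_b(-s)-\Phi_a(-s)]\big).$$

Neither $\Phi_a^{(X)}$ nor $\Phi_b^{(X)}$ acts on site $i$, so both are orthogonal to $S^z_i$. By (A1) and the Cauchy–Schwarz inequality,

$$\tfrac18\le\tfrac14-\tfrac6t\le\mathbb E\,\tau(\bar SM')\le\tfrac12\sqrt{2X+3}\;\|\bar S\|_{\rm av}.$$

Squaring proves (5d).

**Entanglement.** Let $\nu_1\ge\nu_2\ge\dots$ be the squared Schmidt coefficients of $\psi(t)=e^{-iHt}\psi$ across the bond $(i,i+1)$. I first recall a standard bound. The Dyson series in $b_i$ expresses $\psi(t)$ as a superposition of unit vectors which factorise across this bond, with total absolute weight at most $e^{Jt}$. The sum of the Schmidt coefficients is a norm, so

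$$\sum_n\sqrt{\nu_n}\le e^{Jt}.\tag{A3}$$

The von Neumann entropy is at most the Rényi-$\frac12$ entropy, so $\mathcal S_i\le2Jt$. This proves (5e) if $X>t$. If $i+X>L$, then $\mathcal S_i\le X\log2$. Assume from now on that neither holds.

Divide $[i+1,i+X]$ into cells of length $\ell$ and form the projectors (2). For the $j$th barrier, with its own $U$, $H_{\rm l}$ and $H_{\rm r}$, put

$$\phi_j=Ue^{-it(H_{\rm l}+H_{\rm r})}U^\dagger\Pi_j\psi,\qquad\text{so that}\qquad\|e^{-iHt}\Pi_j\psi-\phi_j\|\le\eta t .$$

The vector $U^\dagger\Pi_j\psi$ factorises across both ends of the cell. Expanding its middle factor in the $S^z$ basis gives at most $2^\ell$ terms, each with core configuration in $\Sigma$. Under $H_{\rm l}+H_{\rm r}$, each term remains a product across the right edge of the core. It therefore has Schmidt rank at most $2^X$ across $(i,i+1)$, and applying $U$ does not change this rank.

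There are at most $X\le t$ barriers. Hence $\sum_j\phi_j$ has Schmidt rank at most $X2^{\ell+X}\le8^X$, and lies within $1/t+\|\Pi_0\psi\|$ of $\psi(t)$. By the Eckart–Young theorem,

$$\vartheta:=\sum_{n>8^X}\nu_n\le2t^{-2}+2\|\Pi_0\psi\|^2 .$$

For a uniformly random basis state, $\|\Pi_0\psi\|^2$ averages to $\tau(\Pi_0)$. If $w=1$, then $\Pi_0$ is either $0$ or the identity, so $\|\Pi_0\psi\|^2=\tau(\Pi_0)$ for every $\psi$. In both cases (3) gives $\mathbb E\,\vartheta\le2t^{-2}+2t^{-4}$.

Finally, split the Schmidt distribution at $n=8^X$. By (A3), its normalised tail has entropy at most $2Jt-\log\vartheta$. Therefore

$$\mathcal S_i\le\log2+X\log8+2Jt\,\vartheta-\vartheta\log\vartheta .$$

Since $-\vartheta\log\vartheta\le1/e$, averaging proves (5e). ∎

## References

[1] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] K. Agarwal, S. Gopalakrishnan, M. Knap, M. Müller and E. Demler, Phys. Rev. Lett. **114**, 160401 (2015); S. Gopalakrishnan *et al.*, arXiv:1511.06389.

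[3] S. J. Thomson, *Localisation and Sub-Diffusive Transport in Quantum Spin Chains With Dilute Disorder*, arXiv:2208.03234.

[4] J. Janarek, D. Delande and J. Zakrzewski, arXiv:1712.03776.

[5] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[6] D. S. Borgnia *et al.*, *Many-Body Localization in One-Dimensional Spin Chains*, arXiv:2612.43760.

[7] *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679.

[8] A. Elgart and A. Klein, arXiv:2602.01441.

[9] W. De Roeck, F. Huveneers and S. Olla, J. Stat. Phys. **180**, 678 (2020); B. Nachtergaele and J. Reschke, J. Stat. Phys. **182**, 12 (2021).

[10] C. L. Baldwin, A. Ehrenberg, A. Y. Guo and A. V. Gorshkov, PRX Quantum **4**, 020349 (2023); C. L. Baldwin, *Subballistic operator growth in spin chains with heavy-tailed random fields*.

[11] B. T. McDonough, M. Lemm and A. Lucas, arXiv:2510.11831.

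[12] M. Gebert, A. Moon and B. Nachtergaele, arXiv:2104.00968.

[13] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, *Absence of Normal Heat Conduction in Strongly Disordered Interacting Quantum Chains*, arXiv:2408.04338.

[14] A. Scardicchio and S. L. Sondhi, arXiv:2609.13834.

[15] W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).

[16] P. Sala *et al.*, Phys. Rev. X **10**, 011047 (2020); V. Khemani, M. Hermele and R. Nandkishore, Phys. Rev. B **101**, 174204 (2020).

[17] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); M. Gallone, arXiv:2604.13781.

[18] H. Araki, Commun. Math. Phys. **14**, 120 (1969); D. Abanin, W. De Roeck and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015); D. E. Parker *et al.*, Phys. Rev. X **9**, 041017 (2019); A. Avdoshkin and A. Dymarsky, Phys. Rev. Research **2**, 043234 (2020).

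[19] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[20] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006); B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. **286**, 1073 (2009).
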